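\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cl}{\mathrm{cl}}

\title{The optimal exponent for vector-valued intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keevash and Long proved a supersaturation theorem for vector-valued
intersections in families of density $e^{-\delta n}$, in the limit
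$\delta \to 0$. We determine the exponent of the least number of prescribed
intersections between two families of given sizes. It is a minimax of entropy
over product measures. The formula holds for all sizes in the settings of the
Frankl--R\"odl theorem and of Kalai's conjecture, and in an explicit exponential
range of densities for the general vectors of Keevash and Long.
The lower bound applies in particular to a single family. In the Frankl--R\"odl
setting we also find the exact exponent for a single family, for every
intersection size up to the typical one. The proofs use couplings that reveal
the two sets in opposite orders.
\end{abstract}

\section{Introduction}

The forbidden intersection theorem of Frankl and R\"odl \cite{FR} says that a
family $\A \subset \binom{[n]}{r}$ of density $e^{-\delta n}$ contains a
proportion $e^{-\eps n}$ of all pairs of $r$-sets that meet in exactly $t$
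points, provided that $t$ is not close to its extreme values and $\delta$ is
small enough in terms of $\eps$. Kalai \cite{Kalai} conjectured an analogue in
which one records the sum of the elements of a set as well as its size.

Keevash and Long \cite{KL} decided when this conjecture holds, working in the
following general setting. Let $\V=(v_i: i \in [n])$ be vectors in $\Z^D$.
Write $\V(A)=\sum_{i\in A} v_i$, and for $z,w \in \Z^D$ let
\[ \X=\{A\subset[n]: \V(A)=z\}, \qquad
N_w(\A,\B)=|\{(A,B)\in\A\times\B : \V(A\cap B)=w\}|. \]
The Frankl--R\"odl setting is $v_i=1$, and Kalai's is $v_i=(1,i)$.
The main theorem of \cite{KL} (Theorem 1.9 there) concerns bounded vectors that
generate $\Z^D$ robustly and are in general position at two scales.
It states that for $\delta\ll\eps$, every $\A\subset\X$ of density
$(1-\delta)^n$ has $N_w(\A,\A)\ge(1-\eps)^nN_w(\X,\X)$, unless a small subfamily
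carries almost all $w$-intersections or a large subfamily carries none.
Theorem 11.1 of \cite{KL} identifies the exponent of the guaranteed number of
$w$-intersections in the limit $\delta\to0$.

These results leave open the exponent at any fixed exponential density.
In this paper we determine it for pairs of families. As far as we know,
this is new even when all $v_i=1$.

In that case much is known about the threshold for a single intersection.
The Frankl--Wilson bound \cite{FW} has the right exponent when $r-t$ is a prime
power and $2t\le r\le n/2$. Kupavskii, Sagdeev and Zakharov \cite{KSZ} discuss
this and give explicit bounds without primality; see also \cite{AKKR} for recent
work on the polynomial method. Dodos and Karamanlis \cite{DK} obtained bounds
for two families, with a supersaturation version; in various ranges their
threshold is optimal up to a constant factor in the exponent. For other work on
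supersaturation see \cite{KS}. A solution of the spherical threshold problem, the
double cap conjecture, was recently announced in \cite{IGPBF}.
The closest counting result that we know is due to Yu, Anantharam and Chen
\cite{YAC}, who found the exponent of the \emph{largest} number of pairs with a
given intersection pattern.

\subsection{The optimal exponent}

We use the following conditions on $\V$, of which the first two are from \cite{KL}.

\begin{dfn}
Fix positive integers $R_1,\dots,R_D$ and let $\|u\|=\max_d|u_d|/R_d$.
Call $u\in\Z^D$ \emph{short} if $\|u\|\le1$.
A \emph{signed sum over} $S\subset[n]$ is a sum $\sum_{i\in S}\xi_iv_i$ with all
$\xi_i\in\{-1,0,1\}$. Its \emph{length} is the number of non-zero $\xi_i$.
We say that $\V$ is
\begin{enumerate}
\item \emph{bounded} if every $v_i$ is short,
\item \emph{$\gamma$-robustly $k$-generating} if whenever $|S|\ge(1-\gamma)n$,
every short vector is a signed sum over $S$ of length at most $k$,
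\item \emph{$C$-spread} if no vector occurs more than $Cn/\prod_dR_d$ times in $\V$.
\end{enumerate}
\end{dfn}

The Frankl--R\"odl vectors with $R=1$ and the Kalai vectors with $R=(1,n)$ are
bounded, robustly generating (see \cite[Section 1.1]{KL}) and $1$-spread.
Any array with $R_d=O(1)$ for all $d$ is $O(1)$-spread.

Our answer is expressed through product measures. All logarithms are natural and
$h$ is the binary entropy function. For $a\in[0,1]^n$ we write
$H(a)=\sum_ih(a_i)$ and $\V(a)=\sum_ia_iv_i$.

\begin{dfn}
A \emph{model} is a pair $(a,b)$ of elements of $[0,1]^n$. It is
\emph{$\delta$-balanced} if $\|\V(a)-z\|$ and $\|\V(b)-z\|$ are at most $\delta n$.
A coordinate $i$, and its vector $v_i$, are \emph{live} if $a_i,b_i\in(0,1)$.

A \emph{coupling} of the model is a sequence $q=(q_i)$, where $q_i$ is the joint
law of two bits with means $a_i$ and $b_i$. Write $H(q)=\sum_iH(q_i)$ and
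$\V_\cap(q)=\sum_iq_i(1,1)v_i$. Let
\[ \Psi_\zeta(a,b;w)=\max\{H(q): q \text{ is a coupling of } (a,b),\
\|\V_\cap(q)-w\|\le\zeta n\}. \]
\end{dfn}

We take $\log0=\max\emptyset=-\infty$ and $\inf\emptyset=+\infty$.
The exponent that we wish to find is
\[ F(\alpha,\beta)=\inf\{n^{-1}\log N_w(\A,\B): \A,\B\subset\X,\
|\A|\ge e^{\alpha n},\ |\B|\ge e^{\beta n}\}. \]
Its counterpart $\Phi(\alpha,\beta)$ depends on three small tolerances
$\delta,\zeta,\theta$. Consider the models with $H(a)\ge\alpha n$ and
$H(b)\ge\beta n$. If one of them is $\theta$-balanced and has all its live vectors
in a proper subgroup of $\Z^D$, let $\Phi(\alpha,\beta)=-\infty$. Otherwise let
\[ \Phi(\alpha,\beta)=\inf\{n^{-1}\Psi_\zeta(a,b;w): (a,b) \text{ is
$\delta$-balanced},\ H(a)\ge\alpha n,\ H(b)\ge\beta n\}. \]
Our main theorem says that $F$ and $\Phi$ agree.

\begin{theo}\label{main}
Let $n^{-1}\ll\delta\ll\zeta\ll\theta\ll\eps,\gamma,\kappa,C^{-1},D^{-1},k^{-1}$.
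Let $\V$ be bounded and $\gamma$-robustly $k$-generating, and let $z,w\in\Z^D$.
Suppose that the maximiser $p$ of $H(p)$ subject to $\V(p)=z$ exists and lies in
$[\kappa,1-\kappa]^n$. Then
\[ \Phi(\alpha-\eps,\beta-\eps)-\eps\ \le\ F(\alpha,\beta)\ \le\
\Phi(\alpha+\eps,\beta+\eps)+\eps \]
in each of the following cases:
\begin{enumerate}
\item $\V$ is $C$-spread, and $\alpha,\beta$ are arbitrary;
\item $e^{(\alpha+\beta)n}\ge e^{-\gamma\kappa n/2}|\X|^2$.
\end{enumerate}
\end{theo}

The range in (ii) does not shrink with $\eps$. The shifts in $\alpha$ and $\beta$
allow for the jump of $F$ to $-\infty$ at the threshold where $w$ can be avoided,
so the theorem also locates that threshold. We do not assume general position.
The hypothesis on $p$ follows from general position at one scale whenever $\X$ is
exponentially large \cite[Lemma 1.18]{KL}. Thus (ii) applies to the arrays of
\cite[Theorem 1.9]{KL}, and (i) solves the two-family form of Kalai's problem for
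all densities and all intersection values.

\subsection{Product models}

We deduce Theorem \ref{main} from two results that pass between families and
models. The first needs no hypothesis on $\V$ beyond boundedness.

Call $S\subset[n]$ \emph{$k$-spanning} if every short vector is a sum of at most
$k$ vectors $\pm v_i$ with $i\in S$, repetitions allowed. A model is a
\emph{$\delta$-fit} for a pair of sets $(A,B)$ if $\V(a)$, $\V(b)$ and
$\sum_ia_ib_iv_i$ are within distance $\delta n$ of $\V(A)$, $\V(B)$ and
$\V(A\cap B)$ respectively.

\begin{theo}\label{lower}
Let $n^{-1}\ll\delta\ll\zeta\ll\eps,D^{-1},k^{-1}$ and let $\V$ be bounded.
Let $\A,\B$ be non-empty families of subsets of $[n]$, and let
$\G\subset\A\times\B$ with $|\G|\ge|\A||\B|/n$. Then there is a model $(a,b)$ with
$H(a)\ge\log|\A|-\eps n$ and $H(b)\ge\log|\B|-\eps n$ such that one of the
following holds.
\begin{enumerate}
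\item The model is a $\delta$-fit for a pair in $\G$, and
$\log N_w(\A,\B)\ge\Psi_\zeta(a,b;w)-\eps n$ for all $w\in\Z^D$.
\item The model is an $\eps$-fit for a pair in $\G$, and its set of live
coordinates is not $k$-spanning.
\end{enumerate}
\end{theo}

The second supplies the extremal families.

\begin{theo}\label{upper}
Let $n^{-1}\ll\delta\ll\zeta,\eps,\gamma,\kappa,D^{-1},k^{-1}$.
Let $\V$ be bounded and $\gamma$-robustly $k$-generating, and let $z,w\in\Z^D$ with
$z=\V(p)$ for some $p\in[\kappa,1-\kappa]^n$. For every $\delta$-balanced model
$(a,b)$ there are $\A,\B\subset\X$, equal if $a=b$, with
\[ \log|\A|\ge H(a)-\eps n,\quad \log|\B|\ge H(b)-\eps n,\quad
\log N_w(\A,\B)\le\Psi_\zeta(a,b;w)+\eps n. \]
If the live vectors lie in a proper subgroup of $\Z^D$ then there are also
$\A,\B\subset\X$ satisfying the first two inequalities with $N_w(\A,\B)=0$.
\end{theo}

\subsection{The Frankl--R\"odl setting}

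The lower bounds above apply to one family by taking $\B=\A$. When all $v_i=1$
and the intersection is no larger than typical, we can find the exact exponent for
one family too. Take $z=r$ and $w=t$, and define
\begin{align*}
F_1(\alpha)&=\inf\{n^{-1}\log N_t(\A,\A): \A\subset\tbinom{[n]}{r},\ |\A|\ge e^{\alpha n}\},\\
\Phi_1(\alpha)&=2\alpha+\inf\{n^{-1}(\Psi_\zeta(c,c;t)-2H(c)):
(c,c) \text{ is $\delta$-balanced},\ H(c)\ge\alpha n\}.
\end{align*}

\begin{theo}\label{single}
Let $n^{-1}\ll\delta\ll\zeta\ll\eps,\kappa$. Let $r,t$ be integers with
$\kappa n\le r\le(1-\kappa)n$ and $0\le t\le r^2/n$. Then
$\Phi_1(\alpha-\eps)-\eps\le F_1(\alpha)\le\Phi_1(\alpha+\eps)+\eps$
for all $\alpha\ge0$.
\end{theo}

Without a constraint on the sizes of the sets, the threshold has a closed form.

\begin{cor}\label{cross}
Fix $0<\sigma\le1/2$ and let $t=\lfloor\sigma n\rfloor$. The maximum of $|\A||\B|$
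over families of subsets of $[n]$ with $|A\cap B|\ne t$ for all $A\in\A$, $B\in\B$ is
\[ \exp\Big(n\max\big\{2h\big(\tfrac{1+\sigma}{2}\big),\ \log2+h(\sigma)\big\}+o(n)\Big). \]
\end{cor}

For $\sigma=1/4$ this is $(1.9378\ldots+o(1))^{2n}$.

\subsection{Methods and organisation of the paper}

Coupling two measures one coordinate at a time is a classical method (see Marton
\cite{Marton}). In Section \ref{sec:couple} we do this with one set revealed from
left to right and the other from right to left. Once coordinate $i$ and the
revealed bits on each side are known, the two unrevealed parts are independent,
and each depends on only one of the two bits at $i$. This plays the role of the
cut-and-paste property in communication complexity \cite{BJKS}.

In Section \ref{sec:energy} we deduce an energy inequality, and use it twice:
to change the coupling, and to correct a small error in the intersection.
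The second use adapts the idea of widening a forbidden interval from \cite{FR}.
Section \ref{sec:span} contains two lemmas on spanning sets. We prove Theorem
\ref{lower} in Section \ref{sec:lower}, Theorems \ref{upper} and \ref{main} in
Section \ref{sec:upper}, and Theorem \ref{single} and Corollary \ref{cross} in
Section \ref{sec:FR}. No earlier intersection theorem is used in the proofs.

\subsection{Notation}

Sets are identified with vectors in $\{0,1\}^n$, and $x_{<i}=(x_1,\dots,x_{i-1})$.
In a hierarchy $\delta\ll\eps$, each constant is sufficiently small in terms of
those to its right. Implied constants are absolute, except that the exponent in
$n^{O(1)}$ may depend on all the constants of the hierarchy.
We write $\KL$ for relative entropy, and $a_i\otimes b_i$ for the law of
independent bits with means $a_i$ and $b_i$.

Two elementary facts will be used without comment. Changing a model or a coupling
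by $\theta n$ in $\ell^1$ changes its entropy by $O(\theta n\log(1/\theta))$ for small $\theta$.
Also, if a law on $\{0,1\}^2$ has means within $\rho$ of $a_i$ and $b_i$, then it
is within $O(\rho)$ of a law with exactly these means.

\section{Two-way couplings}\label{sec:couple}

In this section and the next we fix non-empty $\A,\B\subset\{0,1\}^n$.
Let $a_i(x)$ be the proportion of sets containing $i$ among the members of $\A$
that begin with $x_{<i}$. Let $b_i(y)$ be this proportion among the members of $\B$
that end with $y_{>i}$. (If there are no such members, use the value $0$.)
We call the model $(a(x),b(y))$ the \emph{profile} of $(x,y)$.
Write $a_i[1]=a_i$ and $a_i[0]=1-a_i$, so that $\prod_ia_i[x_i]$ is the uniform
measure on $\A$, and similarly for $\B$.

A \emph{context} at $i$ is a pair $\omega=(x_{<i},y_{>i})$. It determines $a_i$ and
$b_i$. A \emph{rule} assigns to each $i$ and each context at $i$ a law $q_i$ on
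$\{0,1\}^2$ with means $a_i$ and $b_i$. Its \emph{two-way coupling} is
\[ P(x,y)=\prod_{i=1}^nq_i(x_i,y_i). \]
The \emph{product rule} $q_i=a_i\otimes b_i$ gives the uniform measure on $\A\times\B$.

\begin{lemma}\label{basic}
For any rule, $P$ is a probability measure whose marginals are uniform on $\A$ and
$\B$. For $(X,Y)\sim P$ and $i\in[n]$ the following hold.
\begin{enumerate}
\item Given $(X,Y_{>i})$, the bit $Y_i$ has law $q_i(\cdot\mid X_i)$.
Given $(X_{<i},Y)$, the bit $X_i$ has law $q_i(\cdot\mid Y_i)$.
\item Given the context at $i$, the pair $(X_i,Y_i)$ has law $q_i$. Given also that
$(X_i,Y_i)=(j,l)$, the vectors $Y_{<i}$ and $X_{>i}$ are independent. The law of the
first does not depend on $j$, and that of the second does not depend on $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=(\prod_{r<i}q_r)\,q_i\,(\prod_{r>i}q_r)$. The first factor does not involve
$x_{\ge i}$, and is the only one involving $y_{<i}$. Summing it over
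$y_1,\dots,y_{i-1}$, in that order, gives $\prod_{r<i}a_r[x_r]$. Symmetrically, the
last factor does not involve $y_{\le i}$, is the only one involving $x_{>i}$, and
sums over $x_n,\dots,x_{i+1}$ to $\prod_{r>i}b_r[y_r]$. The same summations over all
coordinates give the marginals. Performing one of the two partial summations gives
(i), and together with the factorisation they give (ii).
\end{proof}

Although the pairs $(X_i,Y_i)$ are not generated one after another, sums are concentrated.

\begin{lemma}\label{conc}
Suppose that $q_i\ge\theta\,a_i\otimes b_i$ in every context. Let
$f_i=f_i(x_{\le i},y_{\ge i})\in[-1,1]$, and let $\bar f_i$ be its mean under $q_i$
in the given context. Then for $\lambda>0$,
\[ P\Big(\Big|\sum_i(f_i-\bar f_i)\Big|>\lambda n\Big)\le4e^{-\theta^2\lambda^2n/128}. \]
\end{lemma}

\begin{proof}
Fix a context at $i$. On the support of $q_i$, let $E_1$ and $E_2$ be conditional
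expectation given the first and the second bit. Each conditional law of the first
bit given the second dominates $\theta$ times its marginal law. So $E_2E_1$
multiplies the oscillation of a function by at most $1-\theta$, and it preserves
the mean. Hence $g_i=\sum_{r\ge0}(E_2E_1)^r(f_i-\bar f_i)$ satisfies
$|g_i|\le2/\theta$, and
\[ f_i-\bar f_i=(g_i-E_1g_i)+(E_1g_i-E_2E_1g_i). \]
By Lemma \ref{basic}(i), the first terms are martingale differences when we reveal
$X$ and then $Y_n,\dots,Y_1$. The second terms are martingale differences when we
reveal $Y$ and then $X_1,\dots,X_n$. All are bounded by $4/\theta$, and the lemma
follows from two applications of Azuma's inequality.
\end{proof}

\section{Conditioning on an additive statistic}\label{sec:energy}

An \emph{additive statistic} is a sum $S=\sum_i\phi_i(X_{\le i},Y_{\ge i})$ with values
in an abelian group. In a fixed context we regard $\phi_i$ as a function of the two
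bits at $i$, and define its \emph{twist} as
\[ \phi_i(1,1)-\phi_i(1,0)-\phi_i(0,1)+\phi_i(0,0). \]
For example, $\V(X\cap Y)$ has twist $v_i$ at $i$. Note that the partial sum $S_{<i}$
is a function of $(X_{<i},Y)$, and $S_{>i}$ is a function of $(X,Y_{>i})$.

\subsection{An energy inequality}

Fix a rule, an additive statistic $S$, and a value $s$ with $P(S=s)=e^{-\Delta}>0$.
Let $P^*=P(\cdot\mid S=s)$. Fix also $U\subset[n]$ and a random subset $U'\subset U$
such that each event $\{i\in U'\}$ is determined by $(X_{<i},Y)$. Write
$U'_{<i}=U'\cap[i-1]$. Given $\tau>0$, call a context \emph{active} if it has
positive probability and all four entries of its law $q_i$ are at least $\tau$.

For a context $\omega$ at $i$, let $\nu_l$ be the law under $P$ of $(S_{<i},U'_{<i})$
given $\omega$ and $Y_i=l$. Let $\nu'_j$ be the law of $S_{>i}$ given $\omega$ and
$X_i=j$. To each active context we attach a weighted graph. Its vertices, called
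\emph{states}, are the tuples $(j,l,u,W)$, where $j,l$ are bits, $u$ is a group
element and $W\subset[i-1]$. The weight of a state is
\begin{equation}\label{weight}
m=\frac{P^*(\omega,\,X_i=j,\,Y_i=l,\,S_{<i}=u,\,U'_{<i}=W)}{q_i(j,l)}
=e^{\Delta}P(\omega)\,\nu_l(u,W)\,\nu'_j(s-u-\phi_i(j,l)),
\end{equation}
where the second equality is Lemma \ref{basic}(ii). Each state lies on two edges:
\begin{itemize}
\item an \emph{$x$-edge}, which flips $j$ and preserves $l$, $u$ and $W$;
\item a \emph{$y$-edge}, which flips $l$ and preserves $j$, $u+\phi_i(j,l)$ and $W$.
\end{itemize}
The factor $\nu$ in \eqref{weight} is constant along $x$-edges, and the factor $\nu'$
is constant along $y$-edges. If the twist is $g$, then walking four steps from
$(j,l,u,W)$ in the two directions leads to $(j,l,u+g,W)$ and $(j,l,u-g,W)$.

The \emph{energy} of an edge with end weights $m,m'$ is $(m-m')^2/(m+m')$, or $0$ if
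both vanish. Let $\mathcal{E}$ be the total energy over all $i$ and all active contexts.

\begin{lemma}\label{energy}
$\mathcal{E}\le\tau^{-4}(\Delta+|U|)$.
\end{lemma}

\begin{proof}
We have $\KL(P^*\|P)=\Delta$, and $U'$ has entropy at most $|U|$. The chain rule and
Lemma \ref{basic}(i) therefore give
\begin{align*}
\sum_i\E^*\,\KL\big(P^*(X_i\in\cdot\mid X_{<i},Y)\,\big\|\,q_i(\cdot\mid Y_i)\big)&\le\Delta,\\
\sum_i\E^*\,\KL\big(P^*(Y_i\in\cdot\mid X,Y_{>i},U')\,\big\|\,q_i(\cdot\mid X_i)\big)&\le\Delta+|U|.
\end{align*}
By convexity, the first bound remains true if we condition only on
$(\omega,Y_i,S_{<i},U'_{<i})$, and the second if we condition only on
$(\omega,X_i,S_{>i},U'_{<i})$. In an active context these data specify exactly an
$x$-edge and a $y$-edge respectively, since $S=s$ under $P^*$.

Consider an edge with end weights $m,m'$ and corresponding entries $q,q'$ of $q_i$.
It has $P^*$-probability $qm+q'm'$. Given the edge, its first end has probability
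$qm/(qm+q'm')$, while the reference law gives it $q/(q+q')$. By Pinsker's inequality
the edge contributes at least
\[ 2(qm+q'm')\left(\frac{qq'(m-m')}{(q+q')(qm+q'm')}\right)^2
\ge2\tau^4\frac{(m-m')^2}{m+m'}. \]
Summing over edges proves the lemma.
\end{proof}

\subsection{Changing the rule}

Our first application resembles reverse hypercontractivity \cite{MOS} and the
correlation inequality of \cite[Section 7]{KL}, but here the measures need not be products.

\begin{lemma}\label{transfer}
Let $P^0,P^1$ be the two-way couplings of rules $q^0,q^1$. Suppose that in each
context either $q^0_i=q^1_i$, or all entries of both are at least $\tau$.
If all twists of $S$ are zero, then for every $s$ we have
$P^1(S=s)\ge P^0(S=s)^K$, where $K=\exp(\tau^{-4})$.
\end{lemma}

\begin{proof}
For $\lambda\in[0,1]$ let $P^\lambda$ come from the rule
$q^\lambda=(1-\lambda)q^0+\lambda q^1$. These measures have a common support, so we
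may assume that $\Delta(\lambda)=-\log P^\lambda(S=s)$ is finite. As $q^0_i$ and $q^1_i$
have the same marginals, $(q^1_i-q^0_i)(j,l)=(-1)^{j+l}c_\omega$ for some
$c_\omega\in[-1,1]$. Use the weights \eqref{weight} for $P^\lambda$, with $U=\emptyset$.
Differentiating the product that defines $P^\lambda$ gives
\[ -\Delta'(\lambda)=\sum_i\E^*\frac{(q^1_i-q^0_i)(X_i,Y_i)}{q^\lambda_i(X_i,Y_i)}
=\sum_i\sum_{\omega\text{ active}}c_\omega\sum_{j,l,u}(-1)^{j+l}m(j,l,u,\emptyset). \]
Since the twists vanish, each graph is a disjoint union of $4$-cycles. By
\eqref{weight}, the weights on a cycle have the form $\alpha_j\beta_l$. If they are
not all zero, the energy of the cycle is
\[ (\alpha_0-\alpha_1)^2\frac{\beta_0+\beta_1}{\alpha_0+\alpha_1}
+(\beta_0-\beta_1)^2\frac{\alpha_0+\alpha_1}{\beta_0+\beta_1}
\ge|(\alpha_0-\alpha_1)(\beta_0-\beta_1)|. \]
The right side is the absolute value of the alternating sum on the cycle.
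Hence $|\Delta'|\le\mathcal{E}\le\tau^{-4}\Delta$ by Lemma \ref{energy}, and so
$\Delta(1)\le K\Delta(0)$.
\end{proof}

\subsection{Changing the value}

Our second application shows that a value of $S$ can be moved cheaply by sums of twists.

\begin{lemma}\label{widen}
Suppose that $S$ has twist $g_i$ in every context at $i$, and that $P(S=s)=e^{-\Delta}>0$.
For each $U\subset[n]$ there is a subset $U'=U'(U,X,Y)$ of $U$ with the following properties.
\begin{enumerate}
\item For all $W\subset U$ and $\xi\in\{-1,0,1\}^W$,
\[ P\Big(S=s+\sum_{i\in W}\xi_ig_i\Big)\ge4^{-|W|}P(S=s,\ U'=W). \]
\item Let $U$ contain each $i$ independently with probability $\eta$, and let
$(X,Y)\sim P^*$ be independent of $U$. The expected number of $i\in U\sm U'$ with an
active context is at most $576\tau^{-4}\eta(\Delta+\eta n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define $U'$ from left to right. Suppose that $U'_{<i}$, and hence the laws $\nu_l$
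at $i$, have been defined. Call $i$ \emph{good} if its context is active and
\[ \nu_{Y_i}(S_{<i}\pm g_i,\,U'_{<i})\ge\tfrac14\,\nu_{Y_i}(S_{<i},\,U'_{<i}) \]
for both signs. Put $i$ in $U'$ if it is good and belongs to $U$. Whether $i$ is good
depends only on $(X_{<i},Y)$ and $U\cap[i-1]$, so Lemma \ref{energy} applies.

For (i), set $\xi_i=0$ for $i\notin W$. We show by induction on $i$ that, for all $u$
and all $(x,y_{>i})$ of positive probability,
\[ P\Big(S_{\le i}=u+\sum_{r\le i}\xi_rg_r\ \Big|\ x,y_{>i}\Big)
\ge4^{-|W\cap[i]|}\,P\big(S_{\le i}=u,\ U'_{\le i}=W\cap[i]\ \big|\ x,y_{>i}\big). \]
This is trivial for $i=0$. For the inductive step, condition further on $Y_i=l$.
Put $u'=u-\phi_i(x_i,l)$ and $W'=W\cap[i-1]$. By Lemma \ref{basic}(ii), the pair
$(S_{<i},U'_{<i})$ now has law $\nu_l$. The induction hypothesis, applied at
$u'+\xi_ig_i$, shows that the left side is at least $4^{-|W'|}\nu_l(u'+\xi_ig_i,W')$.
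The probability on the right is at most $\nu_l(u',W')$, which settles the case
$i\notin W$. If $i\in W$ and that probability is non-zero, then $i$ is good for these
values, so $\nu_l(u'+\xi_ig_i,W')\ge\nu_l(u',W')/4$. This completes the induction.
Taking $i=n$ and averaging over $x$ gives (i).

For (ii), first fix $U$. Call an edge \emph{steep} if one end has more than twice the
weight of the other. Consider a state of positive weight with no steep edge among the
first four edges in either direction. Along each of these walks the factor $\nu$
changes only on the two $y$-edges, each time by a factor of at most $2$. So $i$ is
good in this state. Charge every other state of positive weight to a nearest steep
edge. A steep edge with end weights $m,m'$ is charged by at most $8$ states, each of
weight at most $8(m+m')$, and it has energy at least $(m+m')/9$. The $P^*$-probability
of a state is at most its weight, so
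\[ \sum_iP^*(i\text{ has an active context and is not good})
\le576\,\mathcal{E}\le576\tau^{-4}(\Delta+|U|). \]
When $U$ is random, the $i$th event here is independent of $\{i\in U\}$. Taking
expectations gives (ii).
\end{proof}

\section{Spanning sets}\label{sec:span}

Throughout this section $\V$ is bounded. If some set is $k$-spanning, then counting
short vectors gives
\begin{equation}\label{poly}
\prod_d(2R_d+1)\le(2n+1)^k.
\end{equation}
The next lemma shows that robust spanning passes to almost all of a random subset.
Its proof uses a union bound over small fingerprints, in the manner of Kleitman and
Winston \cite{KW}.

\begin{lemma}\label{sample}
Let $n^{-1}\ll\zeta\ll\eta\ll\theta,D^{-1},k^{-1}$. Let $\Lambda\subset[n]$ be such that
$\Lambda\sm W$ is $k$-spanning whenever $|W|\le\theta n$. Let $U$ contain each $i$
independently with probability $\eta$. With probability $1-o(1)$ the following holds.
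If $U'\subset U$ omits at most $\eta^{3/2}n$ elements of $U\cap\Lambda$, then every
$u\in\Z^D$ with $\|u\|\le2\zeta n$ is a signed sum over $U'$.
\end{lemma}

\begin{proof}
Call $I\subset[n]$ \emph{free} if its subsets of size at most $3k$ have distinct
$\V$-sums. By \eqref{poly}, a free set satisfies $\binom{|I|}{3k}\le(3k)^D(2n+1)^k$,
so $|I|\le\sqrt n$. Let $\cl(I)$ be the set of $i$ for which $v_i$ is a signed sum over
$I$ of length at most $6k$. If $I$ is a maximal free subset of a set $J$, then
$J\subset\cl(I)$.

There are $e^{o(n)}$ free sets. By Chernoff's inequality, with probability $1-o(1)$
every free $I$ with $|\Lambda\sm\cl(I)|>\theta n/k$ has
$|(U\cap\Lambda)\sm\cl(I)|>\eta\theta n/2k\ge3\eta^{3/2}n$. Assume this holds.

Let $J\subset U$ omit at most $2\eta^{3/2}n$ elements of $U\cap\Lambda$. For
$j=1,\dots,k$ choose a maximal free subset $I_j$ of $J\sm(I_1\cup\dots\cup I_{j-1})$.
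Each $\cl(I_j)$ omits at most $2\eta^{3/2}n+k\sqrt n\le3\eta^{3/2}n$ elements of
$U\cap\Lambda$, and so at most $\theta n/k$ elements of $\Lambda$. Therefore
$\bigcap_j\cl(I_j)$ is $k$-spanning. Write a given short vector as a sum of at most $k$
terms $\pm v_i$ from this intersection, and expand the $j$th term over $I_j$.
As the $I_j$ are disjoint, the result is a signed sum over $J$ of length at most $6k^2$.

Finally, $u$ is a sum of $\lceil2\zeta n\rceil$ short vectors. Represent these in turn,
each time taking $J$ to be the set of unused elements of $U'$. This is possible as
$6k^2\lceil2\zeta n\rceil\le\eta^{3/2}n$.
\end{proof}

For a dense set of short vectors, subgroups are the only obstruction to spanning.
This is a standard kind of statement, and we include the short proof.

\begin{lemma}\label{dense}
For all $\beta>0$ and $D$ there is $k$ such that, if $\{v_i:i\in S\}$ generates $\Z^D$
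and contains at least $\beta\prod_dR_d$ distinct vectors, then $S$ is $k$-spanning.
\end{lemma}

\begin{proof}
Let $Q=\{v_i:i\in S\}$ and $M=\lceil5^D/\beta\rceil$. By a bounded word we mean a sum of
$O_{\beta,D}(1)$ elements of $Q\cup(-Q)$. If $u\in\Z^D$ and $\|u\|\le1/M$, then the
translates $Q+ju$ for $0\le j\le M$ lie in the ball of radius $2$, which has at most
$5^D\prod_dR_d$ points. Two of them meet, so $ju\in Q-Q$ for some $j\in[M]$. Thus $M!\,u$
is a bounded word.

Let $\Gamma$ be the lattice of vectors supported on $\{d:R_d\ge M\}$. Every short vector
of $\Gamma$ is a sum of $2M$ integer vectors of norm at most $1/M$. So every element of
$M!\,\Gamma$ of bounded norm is a bounded word. There are boundedly many possibilities
for the group $\Z^D/M!\,\Gamma$, and for the images in it of $Q$ and of a short vector.
The image of $Q$ generates this group. Hence each short vector is congruent to a bounded
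word modulo $M!\,\Gamma$. The difference has bounded norm, so it is a bounded word too.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{sec:lower}

We take the model from the profile of a typical pair in $\G$. Given a coupling of the
model, we imitate it by a rule. Lemma \ref{transfer} shows that similar profiles remain
likely enough under this rule, and Lemma \ref{widen} makes the intersection exact.
Choose constants with
\[ n^{-1}\ll\rho\ll\delta\ll\zeta\ll\eta\ll\theta\ll\eps,D^{-1},k^{-1}. \]

\noindent\textbf{Step 1: a typical pair.}
Partition $[-1,1]^D\times[0,1]^2$ into boundedly many \emph{cells} of $\ell^\infty$-diameter
at most $\rho$. Do this so that each cell is either \emph{inner}, meaning contained in
$[-1,1]^D\times[\theta,1-\theta]^2$, or \emph{outer}, meaning disjoint from that set.
Given $(x,y)$, assign $i$ to the cell containing $((v_{i,d}/R_d)_d,a_i(x),b_i(y))$.
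Let $T(x,y)$ list the number of coordinates in each cell, and let $\Lambda(x,y)$ be the
set of coordinates in inner cells. The cell of $i$ depends only on the context, so $T$ is
an additive statistic with zero twists. It takes $n^{O(1)}$ values.

Let $P^0$ be uniform on $\A\times\B$. Each of the following fails with $P^0$-probability $o(1/n)$.
\begin{itemize}
\item The profile of $(X,Y)$ is a $\rho$-fit for $(X,Y)$. This follows from Lemma \ref{conc}.
\item $H(a(X))\ge\log|\A|-\theta n$, and likewise for $Y$. Indeed, $\log|\A|=\sum_iL_i$ with
$L_i=-\log a_i[X_i]\ge0$. Given $X_{<i}$, we have $\E L_i=h(a_i)$ and $\E e^{L_i}\le2$, so the
exponential moment method for martingales applies.
\item The value $T(X,Y)$ has probability at least $n^{-2}$ divided by the number of values of $T$.
\end{itemize}
Fix $(x^0,y^0)\in\G$ with these properties and put $T_0=T(x^0,y^0)$. Then
$P^0(T=T_0)\ge n^{-O(1)}$. Comparing cell by cell, every pair with $T=T_0$ has a profile that
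is an $O(\rho)$-fit for $(x^0,y^0)$, with entropies at least $\log|\A|-2\theta n$ and
$\log|\B|-2\theta n$.

Suppose that $\Lambda(x,y)\sm W$ is not $k$-spanning for some such pair and some $W$ with
$|W|\le\theta n$. In its profile, round to the nearest integer all entries outside
$[\theta,1-\theta]$ and all entries indexed by $W$. This is a change of $O(\theta n)$ in $\ell^1$,
and the new live set is $\Lambda(x,y)\sm W$, so (ii) holds. We may therefore assume that
\begin{equation}\label{robust}
\Lambda(x,y)\sm W\text{ is $k$-spanning whenever }T(x,y)=T_0\text{ and }|W|\le\theta n.
\end{equation}
In particular \eqref{poly} holds, so $\V(X\cap Y)$ takes $n^{O(1)}$ values.

\medskip
\noindent\textbf{Step 2: the model.}
Let $(a^0,b^0)$ be the profile of $(x^0,y^0)$, and let $I_e$ be its set of coordinates in cell $e$.
To \emph{sample} an entry means to replace it by an independent random bit with that mean.
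Sample every entry outside $[\theta,1-\theta]$. Also \emph{freeze} each $i\in\Lambda(x^0,y^0)$
independently with probability $\theta$, by sampling both its entries. Call the result $(a^*,b^*)$.
By Chernoff's inequality we can fix an outcome for which the following hold, with errors $O(n^{2/3})$.
\begin{itemize}
\item If $e$ is outer then $\sum_{i\in I_e}a^*_i\otimes b^*_i$ equals $\sum_{i\in I_e}a^0_i\otimes b^0_i$.
\item If $e$ is inner then $I_e$ has $\theta|I_e|$ frozen coordinates, and the sum of
$a^*_i\otimes b^*_i$ over them equals $\theta\sum_{i\in I_e}a^0_i\otimes b^0_i$.
\end{itemize}
Then $(a^*,b^*)$ is a $\delta$-fit for $(x^0,y^0)$. Each entropy has dropped by at most
$(h(\theta)+2\theta)n$, so the entropy bounds in the theorem hold.

It remains to prove that $\log N_w(\A,\B)\ge H(q^*)-\eps n$ whenever $w\in\Z^D$ and $q^*$ is a
coupling of $(a^*,b^*)$ with $\|\V_\cap(q^*)-w\|\le\zeta n$. Note that $q^*_i=a^*_i\otimes b^*_i$
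at every coordinate that is not live.

\medskip
\noindent\textbf{Step 3: an approximate intersection.}
For each inner cell $e$ with an unfrozen coordinate in $I_e$, let $Q_e$ be the average of $q^*_i$
over these coordinates. In a context that puts $i$ in such a cell, choose a law $q'_i$ with means
$a_i,b_i$ within $O(\rho)$ of $Q_e$, and set
\[ q_i=(1-\theta)q'_i+\theta\,a_i\otimes b_i. \]
In all other contexts set $q_i=a_i\otimes b_i$. Let $P$ be the two-way coupling of this rule.
Write $q(x,y)$ for the sequence of laws used at $(x,y)$.

Suppose $T(x,y)=T_0$. The laws $q_i$ at the coordinates in cell $e$ are within $O(\rho)$ of one
another. By Step 2 their sum is $\sum_{i\in I_e}q^*_i+O(\rho|I_e|+n^{2/3})$. Using concavity of
entropy, we obtain
\begin{equation}\label{imitate}
\|\V_\cap(q(x,y))-w\|\le\zeta n+O(\rho n)\quad\text{and}\quad H(q(x,y))\ge H(q^*)-\theta n.
\end{equation}

Take $\tau=\theta^3$. In inner cells, both our rule and the product rule have all entries at least
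$\tau$. In outer cells they agree. So Lemma \ref{transfer} gives $P(T=T_0)\ge n^{-O(1)}$.
By Lemma \ref{conc}, $\|\V(X\cap Y)-\V_\cap(q(X,Y))\|\le\rho n$ except with exponentially small
probability. Consider the additive statistic $S=(\V(X\cap Y),T)$. By \eqref{imitate} and the
pigeonhole principle, there is $w'$ with
\[ \|w'-w\|\le2\zeta n\quad\text{and}\quad P(S=(w',T_0))\ge n^{-O(1)}. \]

\noindent\textbf{Step 4: the exact intersection.}
The twist of $S$ at $i$ is $(v_i,0)$. Apply Lemma \ref{widen} with $s=(w',T_0)$, so that
$\Delta=o(n)$, and take $U$ and $(X,Y)\sim P^*$ as in part (ii) of that lemma.
Every coordinate in $\Lambda(X,Y)$ has an active context. By Markov's inequality, with probability
at least $9/10$ the set $U'$ omits at most $\eta^{3/2}n$ elements of $U\cap\Lambda(X,Y)$.
Also $\Lambda(X,Y)$ is independent of $U$, and by \eqref{robust} it satisfies the hypothesis of
Lemma \ref{sample}. So with probability at least $1/2$, we have $|U|\le2\eta n$ and $w-w'$ is a
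signed sum over $U'$.

Fix $U$ for which this event has $P^*$-probability at least $1/2$. Then there is $W\subset U$ such
that $w-w'$ is a signed sum over $W$ and $P^*(U'=W)\ge2^{-|U|-1}$. Lemma \ref{widen}(i) gives
\begin{equation}\label{exact}
P(S=(w,T_0))\ge8^{-2\eta n}n^{-O(1)}\ge e^{-5\eta n}.
\end{equation}

\noindent\textbf{Step 5: counting.}
Let $f_i=-\log\max\{q_i(X_i,Y_i),\theta\}$, so that $P(X,Y)\le\exp(-\sum_if_i)$. We have
$0\le f_i\le1/\theta$ and $\bar f_i\ge H(q_i)-4\theta$. Apply Lemma \ref{conc} to $\theta f_i$ with
$\lambda=\theta^2$, and use \eqref{imitate}. Outside an event of probability at most
$4e^{-\theta^6n/128}\le\frac12e^{-5\eta n}$, every pair with $T=T_0$ has
$P(x,y)\le\exp(-H(q^*)+6\theta n)$. As $P$ is supported on $\A\times\B$, \eqref{exact} gives
\[ N_w(\A,\B)\ge\tfrac12\exp\big(H(q^*)-6\theta n-5\eta n\big)\ge\exp(H(q^*)-\eps n). \]
This proves (i). \qed

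\section{Extremal families and the main theorem}\label{sec:upper}

\subsection{Proof of Theorem \ref{upper}}

Choose $\theta$ with $\delta\ll\theta\ll\zeta,\eps,\gamma,\kappa,D^{-1},k^{-1}$. Let $\mu_a$ be the
product measure with means $a$. We begin with a repair argument modelled on \cite[Lemma 3.5]{KL}.
Prescribe values on a set $K$ of at most $k+1$ coordinates. We claim that with probability $1-o(1)$,
a sample $x\sim\mu_a$ is within Hamming distance $2\theta n$ of a member of $\X$ that takes these values.

To see this, resample each $x_i$ with probability $\theta$, using mean $p_i$, and then impose the
values on $K$. With probability $1-o(1)$ the result $x'$ is within distance $3\theta n/2$ of $x$ and has
$\|\V(x')-z\|\le2\delta n$. Each non-zero short vector has at least $\gamma n/2k$ representations as a
signed sum of length at most $k$, with disjoint supports avoiding $K$. Call a representation
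\emph{usable} if $x'$ is $0$ on its positive terms and $1$ on its negative terms. Each is usable with
probability at least $(\theta\kappa)^k$, independently. By Chernoff's inequality and \eqref{poly}, with
probability $1-o(1)$ every non-zero short vector has at least $\gamma(\theta\kappa)^kn/4k$ usable
representations. Write $z-\V(x')$ as a sum of $\lceil2\delta n\rceil$ short vectors. Since
$\delta\ll\theta$, we can greedily choose disjoint usable representations for them. Flipping their
coordinates proves the claim.

Partition $[n]$ into boundedly many classes $I_e$, on each of which $a_i$, $b_i$ and all $v_{i,d}/R_d$
vary by at most $\theta$. Arrange that the sets where $a_i=0$, $a_i=1$, $b_i=0$ and $b_i=1$ are each a
union of classes. Let
\[ \A=\Big\{x\in\X:\sum_e\Big|\sum_{i\in I_e}(x_i-a_i)\Big|\le3\theta n\Big\}, \]
and define $\B$ in the same way from $b$. By the claim and Chernoff's inequality, the
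$2\theta n$-neighbourhood of $\A$ has $\mu_a$-measure $1-o(1)$. By Chebyshev's inequality for
$\log\mu_a(x)$, it has at least $e^{H(a)-o(n)}$ elements. Hence $\log|\A|\ge H(a)-\eps n/2$, and similarly
for $\B$. The same bounds hold after prescribing values on $K$.

Suppose $N_w(\A,\B)>0$, and choose $(x,y)$ uniformly among the pairs that it counts. For $i\in I_e$ let
$\bar q_i$ be the average of the laws of $(x_j,y_j)$ over $j\in I_e$. Subadditivity and concavity of entropy
give $\log N_w(\A,\B)\le H(\bar q)$. Also $\|\V_\cap(\bar q)-w\|=O(\theta n)$, and the marginals of $\bar q$ are
within $O(\theta n)$ of $a$ and $b$ in $\ell^1$. So there is a coupling $q$ of $(a,b)$ within $O(\theta n)$ of
$\bar q$. It has $\|\V_\cap(q)-w\|\le\zeta n$ and $H(\bar q)\le H(q)+\eps n$, which proves the first statement.

Now suppose that the live vectors lie in a proper subgroup $\Gamma$. Choose $i_0$ with $v_{i_0}\notin\Gamma$.
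By robust generation, $v_{i_0}=\V(K^+)-\V(K^-)$ for some disjoint sets $K^+,K^-$ that avoid $i_0$ and have
total size at most $k$. Put $K=K^+\cup K^-\cup\{i_0\}$. Restrict $\A$ to the sets with $x\cap K=\{i_0\}$, and
$\B$ to those with $y\cap K=K^+$.

Let $J_a=\{i:a_i\in\{0,1\}\}$ and define $J_b$ similarly. Each member of $\A$ differs from $a$ in at most
$3\theta n$ coordinates of $J_a$. At the cost of a factor $e^{h(3\theta)n}$ we may assume that all members of
$\A$ agree on $J_a$, and likewise that all members of $\B$ agree on $J_b$. Then
\[ \V(x\cap y)\equiv\sum_{i\in J_a}x_iy_iv_i+\sum_{i\in J_b\sm J_a}x_iy_iv_i\pmod\Gamma, \]
where the first sum depends only on $y$ and the second only on $x$. By \eqref{poly} we can make both sums
constant at a polynomial cost. Now all intersections lie in one coset of $\Gamma$. If $w$ is not in this coset
we are done. Otherwise, replace $y\cap K$ by $K^-\cup\{i_0\}$ in every $y\in\B$. This preserves $\V(y)$ and adds
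$v_{i_0}$ to every intersection, so none equals $w$. \qed

\subsection{Proof of Theorem \ref{main}}

The upper bound follows from Theorem \ref{upper}. For its subgroup statement we take $\theta$ in place of
$\delta$ and $\eps$ in place of $\zeta$.

For the lower bound, let $\A,\B\subset\X$ have sizes at least $e^{\alpha n}$ and $e^{\beta n}$. Apply Theorem
\ref{lower} with $\G=\A\times\B$, with $\theta/2$ in place of $\eps$, and with $k'$ in place of $k$. Here $k'$ is
given by Lemma \ref{dense} for the density $\theta/2C$ in case (i), and $k'=k$ in case (ii). The first
alternative of Theorem \ref{lower} gives the required bound. So suppose that it gives a $(\theta/2)$-balanced
model $(a,b)$ whose live set $L$ is not $k'$-spanning.

Consider case (i). If $|L|\ge\theta n/2$ then there are at least $(\theta/2C)\prod_dR_d$ distinct live vectors, so
by Lemma \ref{dense} they lie in a proper subgroup. If $|L|<\theta n/2$ then setting $a_i=0$ on $L$ gives a
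$\theta$-balanced model with no live vectors. Either way $\Phi(\alpha-\eps,\beta-\eps)=-\infty$.

In case (ii) we obtain a contradiction. By Lagrange multipliers there is $\lambda\in\mathbb{R}^D$ with
$\log(p_i/(1-p_i))=\lambda\cdot v_i$ for all $i$. Thus $|\lambda\cdot v_i|\le\log(1/\kappa)$, and generation gives
$|\lambda_d|R_d\le k\log(1/\kappa)$. A direct calculation shows that
\[ \KL(\mu_a\|\mu_p)=H(p)-H(a)-\lambda\cdot(\V(a)-z), \]
and similarly for $b$. Theorem \ref{upper} for the model $(p,p)$ gives $H(p)\le\log|\X|+\theta n$. Therefore
\[ \KL(\mu_a\|\mu_p)+\KL(\mu_b\|\mu_p)\le\gamma\kappa n/2+3\theta n+Dk\theta n\log(1/\kappa)\le\gamma\kappa n. \]
Every coordinate outside $L$ contributes at least $-\log(1-\kappa)\ge\kappa$ to the left side. So
$|L|\ge(1-\gamma)n$, and $L$ is $k$-spanning, a contradiction. \qed

\section{Cardinality intersections}\label{sec:FR}

In this section $D=R_1=k=1$ and all $v_i=1$. Any non-empty set is $1$-spanning, so the second alternative of
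Theorem \ref{lower} says that no coordinate is live. Recall that the possible values of $q_i(1,1)$ form the
interval $[(a_i+b_i-1)_+,\min(a_i,b_i)]$.

\begin{proof}[Proof of Theorem \ref{single}]
Choose $\theta$ with $\zeta\ll\theta\ll\eps,\kappa$. For the upper bound, let $(c,c)$ be $\delta$-balanced with
$H(c)\ge(\alpha+\eps)n$. Take the family given by Theorem \ref{upper} with error $\theta$, and pass to a random
subfamily of size $\lceil e^{\alpha n}\rceil$. As $t<r$, only pairs of distinct sets are counted. Each survives with
probability at most $4\exp(2\alpha n-2H(c)+2\theta n)$, which gives the bound.

For the lower bound, let $\A\subset\binom{[n]}{r}$ with $|\A|\ge e^{\alpha n}$. By Cauchy--Schwarz, the mean of
$|A\cap B|$ on $\A\times\A$ is at least $r^2/n\ge t$. So the set $\G$ of pairs with $|A\cap B|\ge t$ has size at least
$|\A|^2/n$. Apply Theorem \ref{lower} with this $\G$ and error $\theta$, and put $c=(a+b)/2$. By concavity,
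$H(c)\ge(\alpha-\theta)n$.

Suppose that the first alternative holds, so that $\sum_ia_ib_i\ge t-\delta n$. It suffices to show that
\begin{equation}\label{sym}
\Psi_\zeta(a,b;t)-H(a)-H(b)\ge\Psi_\zeta(c,c;t)-2H(c).
\end{equation}
For scalars, let $I(a,b,u)$ be the mutual information of two bits with means $a,b$ that are both $1$ with
probability $u$. Writing $a=c+d$ and $b=c-d$ with $d\ge0$, we have
\[ \frac{\partial I}{\partial d}=\log\frac{(1-a)b(a-u)}{a(1-b)(b-u)}. \]
The numerator minus the denominator is $(a-b)(u-ab)$, so $I$ is non-increasing in $d$ as long as $u\le ab$.
Take a coupling of $(c,c)$ with $(1,1)$-entries $u_i$, where $|\sum_iu_i-t|\le\zeta n$. Then
$u'_i=\min(u_i,a_ib_i)$ defines a coupling of $(a,b)$ with $I(a_i,b_i,u'_i)\le I(c_i,c_i,u_i)$ and
$\sum_iu'_i\le t+\zeta n$. Move it linearly towards the product coupling until the sum is within $\zeta n$ of $t$.
By convexity this does not increase the mutual information. This proves \eqref{sym}.

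Now suppose that no coordinate is live. Then $a_ib_i=(2c_i-1)_+$ for all $i$, so
$\sum_i(2c_i-1)_+\ge t-\theta n$, and $|\sum_ic_i-r|\le\theta n$. Hence
\[ G(c):=\sum_i\min(c_i,1-c_i)=\sum_ic_i-\sum_i(2c_i-1)_+\le r-t+2\theta n. \]
Round entries of $c$ to the nearest integer, one at a time, until $G$ has dropped by $3\theta n$ or reached $0$.
Then move entries to $0$ or to $1$, one at a time, until $|\sum_ic_i-r|\le1$; this does not increase $G$.
The total change is $O(\theta n)$, so $H(c)\ge(\alpha-\eps)n$. As $r-t\ge\kappa^2n$, we now have
$\sum_i(2c_i-1)_+>t+\zeta n$. Thus $\Psi_\zeta(c,c;t)=-\infty$, and so $\Phi_1(\alpha-\eps)=-\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cross}]
The first exponent is attained by $\A=\B=\{A:|A|>(n+t)/2\}$. The second is attained by $\A=\{A:|A|<t\}$ and
$\B=\{0,1\}^n$.

For the upper bound, apply Theorem \ref{lower} with $\eps$ arbitrarily small. We must bound $H(a)+H(b)$. If no
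coordinate is live, it is at most $n\log2$. Otherwise $\Psi_\zeta(a,b;t)=-\infty$, so either
$\sum_i(a_i+b_i-1)_+>t$ or $\sum_i\min(a_i,b_i)<t$. We have
\[ h(a_i)+h(b_i)\le2h\Big(\frac{1+(a_i+b_i-1)_+}{2}\Big)\quad\text{and}\quad
h(a_i)+h(b_i)\le\log2+h(\min(a_i,b_i)). \]
Jensen's inequality and the monotonicity of $h$ on each side of $1/2$ give the two exponents.
\end{proof}

\section{Concluding remarks}

Two cases of the extremal problem are not settled here. The first is that of arrays that are not spread, at
densities below the range of Theorem \ref{main}(ii). Theorems \ref{lower} and \ref{upper} still apply, but they no
longer match, because a set can generate $\Z^D$ without being $k$-spanning. For example, if all live vectors are
integers congruent to $1$ modulo a large number $M$, then their sum also records how many of them are used, modulo
$M$. A formula for all arrays would have to take such hidden constraints into account.

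The second is the exact exponent for one family outside the range of Theorem \ref{single}, where our lower bound
need not be attained. When $t>r^2/n$, any constant weight code with minimum distance greater than $2(r-t)$ has no
$t$-intersection. We therefore expect that this case requires ideas from coding theory as well as product measures.

\begin{thebibliography}{99}

\bibitem{AKKR} A. Akhiiarov, M. Koshelev, A. Kupavskii and A. Raigorodskii,
A polynomial method over formal power series, arXiv:2610.39460.

\bibitem{BJKS} Z. Bar-Yossef, T.S. Jayram, R. Kumar and D. Sivakumar,
An information statistics approach to data stream and communication complexity,
\textit{J. Comput. System Sci.} \textbf{68} (2004), 702--732.

\bibitem{DK} P. Dodos and M. Karamanlis, Forbidden sparse intersections, arXiv:2303.16015.

\bibitem{FR} P. Frankl and V. R\"odl, Forbidden intersections,
\textit{Trans. Amer. Math. Soc.} \textbf{300} (1987), 259--286.

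\bibitem{FW} P. Frankl and R.M. Wilson, Intersection theorems with geometric consequences,
\textit{Combinatorica} \textbf{1} (1981), 357--368.

\bibitem{IGPBF} A. Ibiapina, C. Gomes, A. Pio, S. Belo and E. Ferreira,
An orthogonality inequality in $\mathbb{RP}^{n-1}$ and the double-cap conjecture, arXiv:2610.27523.

\bibitem{Kalai} G. Kalai, Some old and new problems in combinatorial geometry I: Around Borsuk's problem,
in \textit{Surveys in Combinatorics 2015}, Cambridge Univ. Press, 147--174.

\bibitem{KL} P. Keevash and E. Long, Forbidden vector-valued intersections,
\textit{Proc. London Math. Soc.} \textbf{121} (2020), 702--742.
Statement numbers refer to the June 2017 version, arXiv:1706.03740.

\bibitem{KW} D.J. Kleitman and K.J. Winston, On the number of graphs without 4-cycles,
\textit{Discrete Math.} \textbf{41} (1982), 167--172.

\bibitem{KSZ} A. Kupavskii, A. Sagdeev and D. Zakharov, Cutting corners, arXiv:2211.17150.

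\bibitem{KS} A. Kupavskii and Y. Shubin, On supersaturation in the Erd\H{o}s--S\'os problem, arXiv:2602.10292.

\bibitem{Marton} K. Marton, A simple proof of the blowing-up lemma,
\textit{IEEE Trans. Inform. Theory} \textbf{32} (1986), 445--446.

\bibitem{MOS} E. Mossel, K. Oleszkiewicz and A. Sen, On reverse hypercontractivity,
\textit{Geom. Funct. Anal.} \textbf{23} (2013), 1062--1097.

\bibitem{YAC} L. Yu, V. Anantharam and J. Chen,
Graphs of joint types, noninteractive simulation, and stronger hypercontractivity, arXiv:2102.00668.

\end{thebibliography}
\end{document}
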